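# The Price of Infinite Statistics for Black Holes in Matrix Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been proposed that D0-branes are distinguished by their $U(N)$ internal states, and that the resulting infinite statistics explains the entropy of Schwarzschild black holes in Matrix theory. We identify the colour sector in which infinite statistics holds exactly at finite $N$. We then prove a lower bound on the energy of every non-singlet sector of the full interacting Hamiltonian. For matrices of 't Hooft size $\lambda^{1/3}$, a Casimir $k$ times that of the adjoint costs at least $c\,\lambda^{1/3}\min(k,N)/\log^4N$. The adjoint itself costs at least $c\,\lambda^{1/3}$, as conjectured by Maldacena and Milekhin. For such matrices, colour supplies at most a fraction $O(N^{-5/9}\log^5N)$ of the entropy of an eleven-dimensional Schwarzschild black hole.

---

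**1.** In Matrix theory [1], the scaling laws of Schwarzschild black holes are reproduced by a gas of $N$ D0-branes [2], [3]. The gas has enough entropy only if the Gibbs factor $1/N!$ is omitted [2], [4]. Banks, Fischler, Klebanov and Susskind attributed this to a classical background which tethers the D0-branes. Minic [5] proposed an intrinsic reason: at large $N$ the D0-branes are told apart by their $U(N)$ internal states, and so obey infinite statistics [6], as had been suggested for black holes themselves [7]. His argument treats a free gas and includes interactions through virial estimates. Later work has taken the conclusion as an input [8]. Cuntz algebras have been derived in planar matrix mechanics [9], but they describe words in the matrices rather than the exchange of D0-branes.

States which carry $U(N)$ quantum numbers have since been studied for other reasons. Maldacena and Milekhin [10] showed that their energy is non-negative. They conjectured that it is at least of order $\lambda^{1/3}$, with $\lambda=g^2N$, while the branes stay together. Simulations support this [11]. The bootstrap bounds the adjoint gap from above [12], [13], and there are rigorous constraints on the size and shape of singlet states [14], [15]. We know of no earlier proof of a lower bound of the conjectured order, even for the adjoint.

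We prove such a bound for the adjoint, and up to a logarithm for all representations. The bound grows linearly with the Casimir up to the values needed for infinite statistics. Its proof uses no mean field, planar limit or expansion in velocities. It decides the mechanism of [5] in eleven dimensions, for matrices of the expected size. The mechanism exists, already at finite $N$, but it needs far more energy than the black hole has.

The plan is the following. Section 2 recalls the Hamiltonian and the black hole kinematics. Section 3 treats the free gas, then proves the bound for the interacting theory and applies it to black holes. Section 4 lists what remains open.

**2.** We consider uncompactified Matrix theory with the centre of mass removed, and set $g=1$. Up to numerical factors, lengths are in units of $l_p$ and energies in units of $R/l_p^2$, where $R$ is the longitudinal radius. Thus $\lambda^{1/3}=N^{1/3}$.

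Write $X_I=X_I^at^a$ for $I=1,\dots,9$, with ${\rm tr}\,t^at^b=\delta^{ab}$ and $[t^a,t^b]=if^{abc}t^c$. The momenta are $P_I^a=-i\partial/\partial X_I^a$. The sixteen real fermions obey $\{\psi^a_\alpha,\psi^b_\beta\}=\delta^{ab}\delta_{\alpha\beta}$, and the Dirac matrices $\gamma^I$ are real and symmetric. A dot contracts colour indices. The supercharges and the Hamiltonian are

$$Q_\alpha=(\gamma^I\psi)_\alpha\cdot P_I+\tfrac12(\gamma^{IJ}\psi)_\alpha\cdot F_{IJ},\qquad F^a_{IJ}=f^{abc}X_I^bX_J^c, \tag{1}$$

$$H=\tfrac12P_I\cdot P_I+\tfrac14F_{IJ}\cdot F_{IJ}+\tfrac i2f^{abc}\,\psi^a\gamma^I\psi^b\,X_I^c . \tag{2}$$

The colour generator is $G=G_B+G_F$, where $G_B^c=f^{abc}X_I^aP_I^b$ and $G_F^c=-\frac i2f^{abc}\psi^a_\alpha\psi^b_\alpha$. On all wave functions, singlet or not, the supersymmetry algebra [16], [10] gives

$$\tfrac1{16}Q_\alpha Q_\alpha=H,\qquad \tfrac1{16}\gamma^I_{\alpha\beta}Q_\alpha Q_\beta=X_I\cdot G . \tag{3}$$

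Let $W$ be a representation of $U(N)$ on which the centre acts trivially, with generators $T^a$. The *colour sector* $W$ consists of the wave functions with an extra index in $W$ which satisfy

$$(G^a+T^a)\Psi=0 . \tag{4}$$

These are the non-singlet states of the ungauged model, or equivalently the states of the gauged model with a Wilson line [10].

For irreducible $W$ with highest weight $\Lambda$, the Casimir is $C_2=T\cdot T=|\Lambda|^2+2\langle\Lambda,\rho\rangle$. Here $\rho$ is the Weyl vector, and $2\langle\Lambda,\rho\rangle=\sum_{i<j}(\Lambda_i-\Lambda_j)$. We put $k=C_2/2N$, so that $k=1$ for the adjoint.

An eleven-dimensional black hole has entropy $S\sim R_s^9$, mass $M\sim R_s^8$ and light cone energy

$$E\sim M^2/N\sim S^{16/9}/N,\qquad S\lesssim N . \tag{5}$$

At the point $S\sim N$ this gives $E\sim N^{7/9}$ and $R_s\sim N^{1/9}$. The matrices are much larger than $R_s$. Their size is at least of order $N^{1/3}$ [14], [15], and is expected to be of that order [10]. We therefore use the region

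$$B_r=\{X:\ \|X_I\|\le r\ \text{ for all } I\},\qquad r=\kappa N^{1/3},\quad \kappa\ge1,$$

where $\|\cdot\|$ is the operator norm. Some restriction on size is necessary, because the adjoint gap vanishes if the branes may separate without limit [10], [13].

**3.** Infinite statistics is defined by $a_ia_j^\dagger=\delta_{ij}$ and $a_i|0\rangle=0$ [6]. Differently ordered products of creation operators give orthogonal states. The $N$-particle space is therefore the full tensor power $\mathfrak h^{\otimes N}$ of the one-particle space $\mathfrak h$.

Consider first a free gas of well separated D0-branes, with the centre of mass restored. The matrices are diagonal and the off-diagonal oscillators are in their neutral ground state. The unbroken torus forces the colour index into the zero weight space $W_0\subset W$, and the remaining gauge transformations permute the branes. This reduction is standard [17]. The Hilbert space is $(\mathfrak h^{\otimes N}\otimes W_0)^{S_N}$, and

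$$Z_W=\frac1{N!}\sum_{\sigma\in S_N}{\rm tr}_{W_0}(\sigma)\ {\rm Tr}_{\mathfrak h^{\otimes N}}\big(\sigma\,e^{-\beta H_{\rm free}}\big). \tag{6}$$

Colour thus replaces the Gibbs factor by $\dim W_0/N!$, and it multiplies no term by more than $\dim W_0$ in modulus. In the singlet sector the D0-branes are ordinary bosons and fermions.

Now take $W^\infty=(\mathbb C^N)^{\otimes N}\otimes\det^{-1}$. Its zero weight space has the basis $e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(N)}$, so it is the regular representation of $S_N$. The Hilbert space becomes $\mathfrak h^{\otimes N}$, and (6) becomes the $N$-th power of the one-particle partition function. In this sector the free gas of [5] is realized exactly, at every $N$.

The free gas does not tell us what these labels cost. For that we need the interacting Hamiltonian (2).

**Theorem.** *There is an absolute constant $c>0$ with the following property. Let $N\ge2$ and $\kappa\ge1$, and let $W$ be a non-trivial irreducible representation. Every normalized state $\Psi$ of the sector $W$ supported in $B_r$ has energy $E=\langle\Psi,H\Psi\rangle$ satisfying*

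$$E\ \ge\ c\,N^{1/3}\,\frac{\min(k,N)}{\kappa^{24}\log^4N}. \tag{7}$$

*If $W$ is the adjoint representation, then*

$$E\ \ge\ c\,N^{1/3}\kappa^{-10}. \tag{8}$$

The proof runs as follows. At low energy, supersymmetry aligns the fermionic colour $G_F$ with $T$. It also makes this alignment insensitive to rotations of $T$ by the matrices $e^{itX_I}$. But the uncertainty principle forces these rotations to mix all colour directions, and no alignment can survive that.

We write $a\lesssim b$ when $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ when this holds in both directions. By density we may take $\Psi$ smooth. All operator bounds are understood on $B_r$. For operators with a spinor index we set $\|O\Psi\|^2=\frac1{16}\sum_\alpha\|O_\alpha\Psi\|^2$, so that $\|Q\Psi\|^2=E$.

Let $D_I$ be the real antisymmetric matrix representing $i[X_I,\,\cdot\,]$ on traceless Hermitian matrices, and put

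$$Z_I=X_I\cdot T,\qquad \Delta=-\sum_ID_I^2 .$$

Then $\|D_I\|\le2r$ and $[Z_I,u\cdot T]=-i(D_Iu)\cdot T$ for any colour vector $u$.

We use two facts from representation theory. First, the highest weights occurring in $V_\mu\otimes W$ have the form $\mu+\Lambda'$, with $\Lambda'$ a weight of $W$. Second, if Hermitian operators obey $\{\theta^a,\theta^b\}=\delta^{ab}$, then $G_\theta^c=-\frac i2f^{abc}\theta^a\theta^b$ generates a multiple of $V_\rho$ (Kostant's theorem [18]).

*Step 1. The alignment operator.* For any such $\theta$,

$$(\theta\cdot T)^2=\tfrac12C_2-G_\theta\cdot T .$$

By the two facts, the eigenvalues of $G_\theta\cdot T$ have the form $2\langle\rho,\Lambda'\rangle+\frac12|\Lambda'|^2-\frac12C_2$. They are at least $-\frac32C_2$, since $2|\langle\rho,\Lambda'\rangle|\le2\langle\rho,\Lambda\rangle\le C_2$. Hence $\|\theta\cdot T\|\le\sqrt{2C_2}$.

An orthogonal transformation of the $\theta^a$ preserves their algebra, and every real matrix of norm at most one is a convex combination of orthogonal matrices. So for every real matrix $M$,

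$$\|\theta\cdot MT\|\le\|M\|\sqrt{2C_2}. \tag{9}$$

Define

$$A=\sum_\alpha(\psi_\alpha\cdot T)^2=8C_2-G_F\cdot T\ \ge0 . \tag{10}$$

Only the last term of (2) fails to commute with $A$. Diagonalizing each $\gamma^I$ writes that term as a sum of $9\times16$ operators $\pm X_I\cdot G_\theta$. Since $G_\theta\cdot T$ commutes with $G_\theta+T$,

$$[X_I\cdot G_\theta,\,G_F\cdot T]=-[Z_I,\,G_\theta\cdot T]=[Z_I,(\theta\cdot T)^2].$$

By (9) this has norm at most $8rC_2$. Therefore

$$\|[H,A]\|\lesssim rC_2 . \tag{11}$$

*Step 2. Low energy implies alignment.* Equations (3) and (4) give

$$Z_I\Psi=-\tfrac1{16}\gamma^I_{\alpha\beta}Q_\alpha Q_\beta\Psi . \tag{12}$$

Let $B$ be a symmetric differential operator with smooth coefficients. Insert (12) in $\langle[Z_I,B]\rangle=2i\,{\rm Im}\langle Z_I\Psi,B\Psi\rangle$ and move one supercharge to the right. The term $\gamma^I_{\alpha\beta}\langle Q_\beta\Psi,BQ_\alpha\Psi\rangle$ is real and drops out. We obtain

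$$|\langle[Z_I,B]\rangle|\le2\sqrt E\ \|[Q,B]\Psi\| . \tag{13}$$

This is a finite-energy, non-singlet version of the supercharge constraints used in the bootstrap [12].

Choose $B=P_I\cdot T$. The canonical commutators give

$$\sum_I[Z_I,P_I\cdot T]=i(9C_2+G_B\cdot T),$$

which by (4) acts on $\Psi$ as $iA$. Up to a phase, $[Q_\alpha,P_I\cdot T]$ equals $\sum_J(\gamma^{IJ}\psi)_\alpha\cdot D_JT$. So (9) and (13) yield

$$\langle A\rangle\lesssim r\sqrt{EC_2}. \tag{14}$$

*Step 3. The matrices mix all colour directions.* We show that if $E\le N^{4/3}$, then with probability at least $1/2$ in the distribution $|\Psi(X)|^2$,

$$\Delta\ge\delta,\qquad\text{where }\ \delta\asymp N^{2/3}\kappa^{-5}. \tag{15}$$

Kinetic energy was played against the fermion term in [14], [15] to bound the overall size. We need this comparison for all block decompositions at once.

Let $\Pi$ be an orthogonal projector on $\mathbb C^N$ of rank $j$, with $1\le j\le N/2$, and put $m=j(N-j)$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm,

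$$s_\Pi(X)=\sum_I\|[\Pi,X_I]\|_2^2$$

is the squared length of the $18m$ real coordinates which are off-diagonal with respect to $\Pi$.

Choose the basis $t^a$ adapted to $\Pi$. Let $Q'$ be (1) with the colour index of $\psi$ restricted to block-diagonal directions. The calculation leading to (3) works term by term in that index. So $\frac1{16}Q'_\alpha Q'_\alpha\ge0$ is given by (2) with the colour indices of $P$, $F$ and both fermions restricted in the same way.

The rest of $H$ consists of $\frac12P_{\rm off}^2$, a non-negative potential and a fermion bilinear. The coefficient matrix of the bilinear has rank at most $64m$ and norm $\lesssim r$, so the bilinear has norm $\lesssim rm$. Hardy's inequality in $18m$ dimensions gives $P_{\rm off}^2\ge(9m-1)^2/s_\Pi\ge64m^2/s_\Pi$. Thus, for an absolute constant $C_0\ge5$,

$$H\ge\frac{32m^2}{s_\Pi}-C_0rm . \tag{16}$$

This holds whether or not (4) is imposed.

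With a small absolute constant $c_1$ to be fixed below, set

$$h_0=\frac N{2C_0r},\qquad h=c_1h_0^{7/6}r^{-1/3},\qquad \varepsilon=\frac{\sqrt h}{9r}\le1 .$$

Call $X$ *bad* if $s_\Pi(X)<hj$ for some $j$ and some $\Pi$ of rank $j$.

Every projector of rank $j$ has the form $e^{iY}\Pi_0e^{-iY}$, where $\Pi_0$ is fixed, $Y$ is off-diagonal and $\|Y\|\le\pi/2$. This parametrization is 2-Lipschitz. Comparing volumes in $2m$ dimensions gives an $\varepsilon$-net $\mathcal N_j$ in operator norm with $|\mathcal N_j|\le(8/\varepsilon)^{2m}$ (compare [19]). For $\Pi\in\mathcal N_j$ define

$$u_\Pi=\frac{h_0j}{s_\Pi+hj},\qquad w_\Pi^2=\frac{u_\Pi^{7m}}{|\mathcal N_j|}.$$

Take these weights for all $j$, add one more weight $w_0=1$, and normalize by $\chi=w/(\sum w^2)^{1/2}$.

The IMS localization formula [20] states that

$$E=\sum\langle\chi\Psi,H\chi\Psi\rangle-\tfrac12\Big\langle\sum|\nabla\chi|^2\Big\rangle .$$

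The last sum is the variance of $\nabla\log w$ with respect to the probabilities $\chi^2$. It is therefore at most $\sum\chi^2|\nabla\log w|^2$. From $|\nabla s_\Pi|^2=4s_\Pi$ we get $|\nabla\log w_\Pi|^2\le49m^2/(s_\Pi+hj)$. Now use $H\ge0$ for $\chi_0$, (16) for the other terms, and $m/j\ge N/2$:

$$E\ge\Big\langle\sum_\Pi\chi_\Pi^2\Big[\frac{15m^2}{2(s_\Pi+hj)}-C_0rm\Big]\Big\rangle\ge C_0r\Big\langle\sum_\Pi\chi_\Pi^2\,m\,(4u_\Pi-1)\Big\rangle . \tag{17}$$

For each $j$, the terms with $u_\Pi<\frac12$ have $\sum\chi_\Pi^2\le\sum w_\Pi^2\le2^{-7m}$. Different $j$ give different $m$, and $\sum_{m\ge1}m2^{-7m}<0.01$. These terms therefore contribute at least $-0.01$ to the last sum in (17). Each remaining term contributes at least $(N-1)\chi_\Pi^2$.

Suppose that $X$ is bad, with $s_\Pi<hj$, and let $\Pi'\in\mathcal N_j$ lie within $\varepsilon$ of $\Pi$. Then

$$\sqrt{s_{\Pi'}}\le\sqrt{hj}+6r\varepsilon\sqrt{2j}\le2\sqrt{hj},$$

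and so

$$w_{\Pi'}^2\ge\Big[\Big(\frac{h_0}{5h}\Big)^7\frac h{72^2r^2}\Big]^m=\big(5^7\,72^2\,c_1^6\big)^{-m}.$$

Fix $c_1$ so that this is at least 10. At a bad point the terms with $u_\Pi\ge\frac12$ then carry at least $0.9$ of $\sum\chi^2$, and (17) gives

$$E\ge C_0r\,\big[\,0.9\,(N-1)\,{\rm Prob(bad)}-0.01\,\big].$$

Since $E\le N^{4/3}\le0.4\,C_0r(N-1)$, we conclude that ${\rm Prob(bad)}<\frac12$.

For $X$ not bad we use Cheeger's argument, which Hastings adapted to matrices [21]. Let $\zeta$ be traceless and Hermitian, with eigenvalues $z_i$. In its eigenbasis put $\omega_{il}=\sum_I|(X_I)_{il}|^2$. Then

$$\zeta\cdot\Delta\zeta=2\sum_{i<l}\omega_{il}(z_i-z_l)^2 .$$

The graph with weights $\omega_{il}$ has degrees at most $9r^2$. Every set of $j\le N/2$ vertices has outgoing weight at least $hj/2$. Let $\phi$ be the positive or the negative part of $z$ minus its median. Summing over level sets and applying Cauchy–Schwarz,

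$$\frac h2\sum_i\phi_i^2\le\sum_{i<l}\omega_{il}|\phi_i^2-\phi_l^2|\le\Big(18r^2\sum_i\phi_i^2\Big)^{1/2}\Big(\sum_{i<l}\omega_{il}(\phi_i-\phi_l)^2\Big)^{1/2}.$$

Adding the resulting bounds for the two parts and using $\sum z_i=0$, we find $\Delta\ge\delta:=h^2/36r^2$. This proves (15).

*Step 4. The alignment survives rotations.* Let $V(t)$, for $0\le t\le L$, solve $\dot V=\pm iVZ_I$ with $V(0)=1$. The sign and the index $I$ are piecewise constant in $t$ and independent of $X$. Then $\frac d{dt}V^\dagger AV=\mp i[Z_I,V^\dagger AV]$, so (13) gives

$$\Big|\frac d{dt}\langle V^\dagger AV\rangle\Big|\le2\sqrt E\ \big\|[VQV^\dagger,A]\,\Phi\big\|,\qquad \Phi=V\Psi . \tag{18}$$

The operator $V$ represents a matrix $U(X)\in SU(N)$ on $W$. By Duhamel's formula, the derivative of $U$ along any unit vector in $X$-space has Hilbert–Schmidt norm at most $L$. Hence

$$VQ_\alpha V^\dagger=Q_\alpha+K_\alpha,\qquad K_\alpha=\sum_I(\gamma^I\psi)_\alpha\cdot M_I(X)T,$$

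with real matrices $M_I$ of norm at most $L$. By (9), $\|K_\alpha\|\lesssim L\sqrt{C_2}$. Since $Q\Phi=VQ\Psi-K\Phi$, we also have $\|Q\Phi\|\lesssim\sqrt E+L\sqrt{C_2}$.

The commutator in (18) contains the unbounded momenta. To estimate it, consider

$$f(y)=e^{-iyA}(Q+K)e^{iyA}\Phi,\qquad f'(0)=i[Q+K,A]\Phi .$$

The operator $e^{iyA}$ preserves the support, and by (11) it changes the energy by $\lesssim|y|rC_2$. Therefore

$$\|f(y)\|\lesssim\sqrt E+L\sqrt{C_2}+\sqrt{|y|rC_2}. \tag{19}$$

The function $f$ is a finite sum of exponentials, and we now bound its frequencies. Up to a constant, $A$ is half the difference of the commuting Casimirs $G_F^2$ and $(G_F+T)^2$. Under each of $G_F$ and $G_F+T$, the operators $\psi^a_\alpha$ and $T^a$ are either invariant or adjoint. They therefore shift a highest weight $\nu$ by a root or by zero, which changes its Casimir by at most $2(\nu_1-\nu_N+N)$. Kostant's theorem gives $\nu_1-\nu_N\le16N+\sqrt{2C_2}$. Each term of $Q+K$ contains one $\psi$ and at most one $T$, with a coefficient commuting with $A$. So the frequencies of $f$ lie in $[-\Omega,\Omega]$, where

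$$\Omega\asymp N+\sqrt{C_2}.$$

For such functions Riesz's interpolation formula [22] reads

$$f'(0)=\frac{4\Omega}{\pi^2}\sum_{l\in\mathbb Z}\frac{(-1)^l}{(2l+1)^2}\,f\Big(\frac{(2l+1)\pi}{2\Omega}\Big).$$

The series still converges when (19) is inserted. Substituting the result in (18) and integrating over $t$, we find at $t=L$

$$\big|\langle V^\dagger AV\rangle-\langle A\rangle\big|\lesssim L\Omega\sqrt E\,\Big(\sqrt E+L\sqrt{C_2}+\sqrt{rC_2/\Omega}\Big). \tag{20}$$

*Step 5. Averaging over rotations.* We may assume $E\le N^{4/3}$, since otherwise (7) and (8) already hold. Let $V$ be a product of $p$ factors $e^{\pm i\tau Z_I}$ with $\tau=1/2r$. Choose the signs and indices independently and uniformly. The average of $V^\dagger AV$ is

$$8C_2-(\mathcal M^pG_F)\cdot T,\qquad \mathcal M=\frac19\sum_I\cos(\tau|D_I|).$$

Because $0\le\cos x\le1-x^2/3$ for $|x|\le1$, we have $0\le\mathcal M\le1-\tau^2\Delta/27$. Take

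$$p=\lceil108\,r^2\delta^{-1}\log(10N)\rceil,\qquad L=p\tau\asymp\kappa^6N^{-1/3}\log N .$$

Then $\|\mathcal M^p\|\le1/(10N)$ wherever (15) holds.

Kostant's theorem bounds $G_F^2$ by the Casimir of $V_{16\rho}$, which is $24N(N^2-1)$. Also $C_2\ge N/2$. By Cauchy–Schwarz, wherever (15) holds,

$$\|(\mathcal M^pG_F)\cdot T\|\le\tfrac12\sqrt{NC_2}\le C_2 .$$

At all other points we use $V^\dagger AV\ge0$. The average of $\langle V^\dagger AV\rangle$ is therefore at least $\frac72C_2$.

Compare this with (14) and (20), which hold for every choice of $V$. Since $r\lesssim L^2\Omega$, the terms containing $r$ can be absorbed, leaving

$$C_2\lesssim L\Omega E+L^2\Omega\sqrt{EC_2}.$$

Since $L^3\Omega\gtrsim1$, it follows that

$$E\gtrsim\frac{C_2}{L^4\Omega^2}\asymp\frac{N^{4/3}}{\kappa^{24}\log^4N}\ \frac{C_2}{N^2+C_2}.$$

This is (7).

*Step 6. The adjoint.* Here $\sum_IZ_I^2=\Delta$, $\|Z_I\|\le2r$ and $C_2=2N$. We have $[Q_\alpha,Z_I]=-i(\gamma^I\psi)_\alpha\cdot T$, so (12) and (9) give

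$$\|Z_I\Psi\|^2\le\sqrt E\,\|QZ_I\Psi\|\le2rE+2\sqrt{NE}.$$

By (15), the sum of the left side over $I$ is at least $\delta/2$. Hence $E\gtrsim\min(\delta/r,\ \delta^2/N)$, which is (8). This completes the proof. ∎

The theorem extends to states with tails. Suppose only that $X\in B_r$ with probability at least $1/2$. Multiply $\Psi$ by a function of $\max_I\|X_I\|$ which falls linearly from 1 at $r$ to 0 at $2r$. This function is gauge invariant and has gradient at most $1/r$. The normalized product is supported in $B_{2r}$ and has energy at most $4E+2/r^2$. So (7) and (8) hold for $E+r^{-2}$, with a smaller $c$.

We can now count the colour labels available at a given energy. Let $\mathcal W(E)$ be the set of irreducible sectors which contain such a state with energy at most $E$, and define

$$S_{\rm colour}(E)=\log\sum_{W\in\mathcal W(E)}(\dim W)^2 .$$

One factor $\dim W$ bounds the weight $\dim W_0$ in (6). The other bounds both the degeneracy of $W$ in the ungauged model and its multiplicity in $W^\infty$, which is $\dim W_0$ by Schur–Weyl duality.

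By (7), every $W\in\mathcal W(E)$ obeys

$$\min(k,N)\le k_*,\qquad k_*\asymp\kappa^{24}N^{-1/3}(E+r^{-2})\log^4N .$$

As a representation of $SU(N)$, $W$ occurs in a product of $b$ fundamentals and antifundamentals, where

$$b=\min_j\sum_i|\Lambda_i-\Lambda_j|\le\frac2N\sum_{i<j}(\Lambda_i-\Lambda_j)\le4k .$$

If $k_*<N$, all members of $\mathcal W(E)$ therefore occur in the $\lfloor4k_*\rfloor$-th tensor power of $\mathbb C\oplus\mathbb C^N\oplus\overline{\mathbb C^N}$. Their dimensions sum to at most $(2N+1)^{4k_*}$, and so

$$S_{\rm colour}(E)\lesssim\kappa^{24}N^{-1/3}(E+r^{-2})\log^5N . \tag{21}$$

At the black hole energy (5), the condition $k_*<N$ holds at large $N$ for all $\kappa\le N^{1/50}$. In that range,

$$\frac{S_{\rm colour}}S\lesssim\kappa^{24}N^{-5/9}\log^5N\ \longrightarrow\ 0 . \tag{22}$$

To sum up, D0-branes obey infinite statistics in the sector $W^\infty$, where the free gas has $N!$ colour labels. At fixed $\kappa$, the interacting theory makes even $e^N$ labels available only at energies $E\gtrsim N^{4/3}/\log^5N$. A black hole with $S\sim N$ has $E\sim N^{7/9}$, and can reach at most $\exp O(N^{4/9}\log^5N)$ of them. This is too few to cancel the Gibbs factor or to account for a finite fraction of the entropy.

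**4.** We have replaced the large $N$ free gas argument of [5] by an exact identification of the infinite statistics sector and a bound on its energy in the full theory. Equation (8) also proves the positivity of the adjoint energy scale conjectured in [10]. It does not prove the further conjecture made there, that the gauged and ungauged models have the same low temperature thermodynamics.

The black hole conclusion rests on the kinematics (5) and on one assumption, that the matrices have norm at most $N^{1/3+1/50}$ with probability one half or more. It concerns labels carried by $U(N)$ quantum numbers in eleven dimensions. We have not treated toroidal compactifications. Nor have we constrained the tethering mechanism of [2], which uses excited off-diagonal fields within the singlet sector. By (22), a derivation of the Boltzmann gas would have to rely on dynamics of that kind rather than on colour.

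The powers of $\kappa$ and $\log N$ in (7) are unlikely to be optimal. The centrifugal potential found at large separation in [10] suggests that the true bound is $E\gtrsim C_2/r^2$ for all representations. We leave this as a conjecture. It would extend (21) to the energies of the ten-dimensional D0-brane black hole.

**References**

1. T. Banks, W. Fischler, S. H. Shenker and L. Susskind, Phys. Rev. D55 (1997) 5112.
2. T. Banks, W. Fischler, I. R. Klebanov and L. Susskind, hep-th/9709091; hep-th/9711005.
3. G. Horowitz and E. Martinec, hep-th/9710217; M. Li, hep-th/9710226.
4. H. Liu and A. A. Tseytlin, hep-th/9712063.
5. D. Minic, hep-th/9712202.
6. O. W. Greenberg, Phys. Rev. Lett. 64 (1990) 705.
7. A. Strominger, Phys. Rev. Lett. 71 (1993) 3397; I. V. Volovich, hep-th/9608137.
8. V. Jejjala, M. Kavic and D. Minic, arXiv:0705.4581.
9. M. B. Halpern and C. Schwartz, hep-th/9809197.
10. J. Maldacena and A. Milekhin, arXiv:1802.00428.
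11. E. Berkowitz, M. Hanada, E. Rinaldi and P. Vranas, arXiv:1802.02985; S. Pateloudis et al., arXiv:2205.06098.
12. H. W. Lin and Z. Zheng, arXiv:2410.14647; arXiv:2507.21007.
13. K. Bajaj, V. Dommes, H. W. Lin, D. Simmons-Duffin and Z. Zheng, arXiv:2612.47222.
14. J. Polchinski, hep-th/9903165; H. W. Lin, arXiv:2302.04416.
15. T. Muramatsu, arXiv:2611.32333; arXiv:2612.00884.
16. B. de Wit, J. Hoppe and H. Nicolai, Nucl. Phys. B305 (1988) 545.
17. D. A. Gay, Rocky Mountain J. Math. 6 (1976) 449; D. Boulatov and V. Kazakov, hep-th/0012228.
18. B. Kostant, Adv. Math. 125 (1997) 275.
19. S. J. Szarek, math/9701213.
20. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators*, Springer, 1987, ch. 3.
21. M. B. Hastings, arXiv:0706.0556, appendix A.
22. R. P. Boas, *Entire Functions*, Academic Press, 1954, ch. 11.
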